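\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fU}{\mathfrak{U}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[A key variety via two bilinear equations]{A key variety for prime $\mQ$-Fano threefolds\\ via two bilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

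\begin{document}

\begin{abstract}
We give a short proof of Takagi's theorem on the key variety $\fU_{\mA}^{14}\subset\mA^{18}$. The theorem says that this variety is factorial, Gorenstein and terminal, and that its weighted projectivization in $\mP(1^{15},2^2,3)$ has prime $\mQ$-Fano $3$-folds of No.20544 as sections. We realize its coordinate ring as the ring of regular functions on the set of solutions $x\neq0$, $y\neq0$ of two bilinear equations with parameters. Up to codimension $2$, this set is a vector bundle over $(\mA^2\setminus0)^2\times\mA^1$, which accounts for both factoriality and primality. A tautological small resolution accounts for the singularities. The proof needs no Freudenthal triple systems, free resolutions or computer algebra.
\end{abstract}

\maketitle
\tableofcontents

2020 \textit{Mathematics subject classification}: 14J45, 14E30, 14M05.

\section{\textbf{Introduction}}

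\subsection{Prime $\mQ$-Fano threefolds and key varieties}

We work over $\mC$. By a \textit{$\mQ$-Fano $3$-fold} we mean a projective $3$-fold $X$ with terminal singularities and with $-K_X$ ample. It is \textit{prime} if every $\mQ$-Cartier Weil divisor is numerically an integral multiple of $K_X$. Minimal generators of $\bigoplus_m H^0(X,-mK_X)$ embed $X$ in a weighted projective space, and the codimension of this embedding is the \textit{anti-canonical codimension}. The possible Hilbert series are listed in \cite{GRDB}. Entry No.20544 is the one with $h^0(-K_X)=5$ and basket $\{\frac12(1,1,1),\frac13(1,1,2)\}$; it has $(-K_X)^3=31/6$.

In codimension $4$, examples have been constructed by unprojection \cite{BKR}, and by cutting down a fixed variety of large dimension, called a \textit{key variety} \cite{CD,Tak1}. A recent overview is in \cite[Subsec.~1.1]{Tak2}. In \cite{Tak1}, Takagi obtains a key variety $\fU_{\mA}^{14}$ from Freudenthal triple systems. We give a new proof of his main result \cite[Thm.~1.1]{Tak1}.

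\begin{thm}\label{thm:main}
Let $\fU_{\mA}^{14}$ be as in Definition \ref{def:U}.
\begin{enumerate}
\item $\fU_{\mA}^{14}$ is a closed subvariety of codimension $4$ in $\mA^{18}$. Its coordinate ring is a UFD, and its singularities are Gorenstein and terminal.
\item Let $X$ be the intersection of its weighted projectivization $\fU_{\mP}^{13}\subset\mP(1^{15},2^2,3)$ with ten general hypersurfaces of weight $1$. Then $X$ is a $\mQ$-Fano $3$-fold of No.20544 and of anti-canonical codimension $4$. Moreover $\Cl X=\mZ K_X$, so $X$ is prime.
\end{enumerate}
\end{thm}

Our definition gives the same subscheme of $\mA^{18}$ as Takagi's (Remark \ref{rem:same}).

\subsection{Earlier work and the method}

The proof in \cite{Tak1} starts from a $9\times16$ free resolution computed with \textsc{Singular} and a study of eight coordinate charts. Factoriality is deduced from the normality of a hyperplane section. Terminality is deduced from a divisorial extraction whose exceptional divisor is a $\mP^1\times\mP^1\times\mP^1$-fibration, the general fiber being identified through Jordan algebras. Several steps are carried over from companion papers.

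We work instead on a complete intersection $Y\subset\mA^{16}$ of two equations bilinear in $x,y\in\mC^3$, and put $Y^\circ=Y\cap\{x\ne0,\,y\ne0\}$. The proof rests on three observations.
\begin{itemize}
\item The ring $\Gamma(Y^\circ,\sO)$ can be found by removing poles along $\{x=0\}$ and $\{y=0\}$ one order at a time. This gives the nine equations, normality and the Hilbert series.
\item Recording a line through $x$ and a line through $y$ is a small resolution of $Y$. This gives terminality, and the Gorenstein property follows.
\item Up to codimension $2$, $Y^\circ$ is a vector bundle over $(\mA^2\setminus0)^2\times\mA^1$. This gives the class groups of both $\fU_{\mA}^{14}$ and $X$.
\end{itemize}

The passage from two bilinear equations to nine equations is known. It is the \textit{double Jerry} format of Brown, Kerber and Reid \cite[Subsec.~9.2]{BKR}; see also \cite[Ex.~6.8]{Re} and \cite{NP}. Our pole argument develops an idea of Papadakis and Reid \cite[Rem.~1.3\,(4)]{PR}, who also note the effect of an unprojection on Hilbert series. Brown and Georgiadis \cite{BG} treat Calabi--Yau $3$-folds in this format by hand, using small resolutions of nodal complete intersections. The $s$- and $t$-charts and the Bertini argument of Subsection \ref{subsec:qs} follow \cite{Tak1}. No result of these papers is assumed. We do not recover the finer results of \cite{Tak1} lying outside Theorem \ref{thm:main}, such as the free resolution.

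Besides textbook facts such as Serre's criterion and Bertini's theorem, we use two general theorems.
\begin{itemize}
\item[(E)] (Elkik; see \cite[Thms.~5.10 and 5.22]{KM}.) Terminal singularities are rational, hence Cohen--Macaulay.
\item[(L)] (Lefschetz theorem; see \cite[Part II, Sec.~1.2]{GM}.) Let $V\subset\mP^N$ be a smooth connected locally closed subvariety of dimension $n$, and let $H$ be a general linear subspace of codimension $c<n$. Then $\pi_i(V\cap H)\to\pi_i(V)$ is bijective for $i<n-c$ and surjective for $i=n-c$. Hence $H^i(V,\mZ)\simeq H^i(V\cap H,\mZ)$ for $i<n-c$.
\end{itemize}

\subsection{Structure of the paper}

Section \ref{sec:Y} describes $Y$. Parts (1) and (2) of Theorem \ref{thm:main} are proved in Sections \ref{sec:U} and \ref{sec:X}.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item Vectors are columns, and $\widehat z={}^t(z_1,z_2)$ for $z={}^t(z_1,z_2,z_3)$.
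\item $I$ is the $2\times2$ identity matrix.
\end{itemize}

\section{\textbf{The complete intersection $Y$}}\label{sec:Y}

\subsection{Definition}

Let $A,B$ be traceless $2\times2$ matrices, and let $C$ be a $2\times2$ matrix with columns $c_1,c_2$. Their entries are the coordinates of $\mA^{10}=\Spec\Lambda$. For $x,y\in\mC^3$, consider the $2\times3$ matrices
\[
M_x=\begin{pmatrix}A\widehat x+x_3c_1&B\widehat x+x_3c_2&\widehat x\end{pmatrix},\qquad
M_y=\begin{pmatrix}y_1A+y_2B+y_3I&C\widehat y\end{pmatrix}.
\]
They satisfy
\[
f=\begin{pmatrix}f_1\\f_2\end{pmatrix}:=M_xy=M_yx=(y_1A+y_2B+y_3I)\widehat x+x_3C\widehat y.
\]
For $z=x$ or $y$, let $z^\sharp$ be the cross product of the first and second rows of $M_z$. Its entries are the signed $2\times2$ minors of $M_z$, and are quadratic forms in $z$.

\begin{defn}
Let $Y\subset\mA^{16}=\Spec\Lambda[x,y]$ be the scheme $\{f=0\}$. It contains $D_x:=\{x=0\}$ and $D_y:=\{y=0\}$, both isomorphic to $\mA^{13}$. We put
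\[
Y^\circ:=Y\setminus(D_x\cup D_y),\qquad W:=Y\cap\{\widehat x\ne0,\ \widehat y\neq0\}\subset Y^\circ .
\]
\end{defn}

\subsection{Basic properties}

We use the fact that a nonzero vector of $\mC^2$ can be sent to any vector by a traceless matrix.

\begin{lem}\label{lem:M}
For $z=x$ or $y$, regard $M_z$ as a map from $\mA^{13}=\Spec\Lambda[z]$ to the space of $2\times3$ matrices.
\begin{enumerate}
\item $M_x$ is a submersion where $x\neq0$, and $M_y$ is a submersion where $\widehat y\ne0$.
\item $\dim\{z^\sharp=0\}\le11$ and $\dim\{M_z=0\}\le10$.
\item Where $M_z$ has rank $1$, the differential $dz^\sharp$ has rank $2$.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $x\ne0$, the first two columns of $M_x$ form a surjective linear function of $(A,B,C)$, and the third column is $\widehat x$ itself. For fixed $\widehat y\ne0$, the matrix $M_y$ is a surjective linear function of $(A,B,C,y_3)$. This proves (1).

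If $\widehat y=0$ and $y_3\ne0$, then $M_y$ has rank $2$. So in both cases $M_z$ is a submersion along $\{z^\sharp=0\}$, except on the $10$-dimensional set $\{z=0\}$, where $M_z=0$. In the space of matrices, the minors define a scheme of codimension $2$ which is smooth away from $0$, and $0$ has codimension $6$. This gives (2) and (3).
\end{proof}

\begin{prop}\label{prop:Y}
\leavevmode
\begin{enumerate}
\item $W$ is a vector bundle of rank $9$ over $(\mA^2\setminus0)^2\times\mA^1$, and $\dim(Y^\circ\setminus W)\le12$.
\item $Y$ is a normal irreducible complete intersection of dimension $14$, and $Y^\circ$ is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
(1). For fixed $\widehat x\ne0$, $\widehat y\ne0$ and $x_3$, the map $(A,B,C,y_3)\mapsto f$ is a linear surjection $\mC^{11}\to\mC^2$. This gives the vector bundle. On $Y^\circ$, the equation $f=0$ shows that $\widehat y=0$ implies $\widehat x=0$, and that $\widehat x=0$ implies $C\widehat y=0$. Hence $Y^\circ\setminus W$ lies in $\{\widehat x=C\widehat y=0\}$, which has dimension $12$.

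(2). Every component of $Y$ has dimension at least $14$, while $\dim(Y\setminus W)\le13$. So $Y$ is an irreducible complete intersection of dimension $14$. On $Y^\circ$, the differential of $f=M_xy$ with respect to $(A,B,C,x)$ is surjective, by Lemma \ref{lem:M}\,(1) and $y\neq0$. Thus $Y^\circ$ is smooth. Since $\partial f/\partial x=M_y$ and $\partial f/\partial y=M_x$, we get
\[
\Sing Y\subset(D_x\cap\{y^\sharp=0\})\cup(D_y\cap\{x^\sharp=0\}).
\]
This set has dimension at most $11$, so $Y$ is normal by Serre's criterion.
\end{proof}

\subsection{A small resolution}

\begin{prop}\label{prop:small}
There is a projective birational morphism $\mu\colon\widetilde Y\to Y$ from a smooth variety which contracts no divisor.
\end{prop}

\begin{proof}
Let $T\subset\mA^{10}\times\mP^2\times\mP^2$ be defined by $f=0$. It is smooth and irreducible, because $Y^\circ$ is a $(\mC^*)^2$-bundle over it. Put
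\[
\widetilde Y:=\{((A,B,C,\ell,m),x,y)\in T\times\mC^3\times\mC^3\mid x\in\ell,\ y\in m\},
\]
a vector bundle of rank $2$ over $T$. The map $\mu$ forgetting the lines $\ell,m$ is projective, and is an isomorphism over $Y^\circ$. The complement of $\mu^{-1}(Y^\circ)$ consists of the two prime divisors $\{x=0\}$ and $\{y=0\}$. They map onto $D_x$ and $D_y$, since two homogeneous linear equations in three unknowns have a nonzero solution.
\end{proof}

\section{\textbf{The affine variety $\fU_{\mA}^{14}$}}\label{sec:U}

\subsection{Definition and equations}

\begin{defn}\label{def:U}
We put $R:=\Gamma(Y^\circ,\sO_{Y^\circ})$ and $\fU=\fU_{\mA}^{14}:=\Spec R$.
\end{defn}

Since $Y^\circ$ is smooth and irreducible, $R$ is a normal domain. On $Y$, both rows of $M_y$ annihilate $x$, so $x\times y^\sharp=0$. Hence $s:=y^\sharp_i/x_i$ is independent of $i$, and is regular outside $D_x$. Likewise $t:=x_i^\sharp/y_i$ is independent of $i$, and is regular outside $D_y$. In particular $s,t\in R$.

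\begin{prop}\label{prop:R}
As a vector space,
\begin{equation}\label{eq:R}
R=\mC[Y]\ \oplus\ \bigoplus_{n\ge1}\Lambda[y]\,s^n\ \oplus\ \bigoplus_{n\ge1}\Lambda[x]\,t^n .
\end{equation}
Moreover, $st\in\mC[Y]$.
\end{prop}

\begin{proof}
The open set $Y':=Y\cap\{y^\sharp\ne0\}$ does not meet $D_y$. On $Y'$, the function $s^{-1}$ is regular and $x=s^{-1}y^\sharp$, so $s^{-1}$ generates the ideal of $D_x$. Since $\mC[D_x]=\Lambda[y]$, for $0\neq\varphi\in\Lambda[y]$ the function $\varphi s^n$ has a pole of order exactly $n$ along $D_x$, and none along $D_y$. The same holds with $(x,s)$ and $(y,t)$ exchanged. Therefore the sum is direct.

Let $g\in R$ have a pole of order $n\ge1$ along $D_x$. Then $gs^{-n}$ is regular on $Y'$. By Lemma \ref{lem:M}\,(2), the complement of $D_x\cap Y'$ in $D_x\simeq\mA^{13}$ has codimension at least $2$. So the restriction of $gs^{-n}$ to $D_x\cap Y'$ is a polynomial $\varphi\in\Lambda[y]$, and $g-\varphi s^n$ has a pole of order less than $n$ along $D_x$. Repeating this removes the pole along $D_x$. We then remove the pole along $D_y$ by using $t$, which creates no pole along $D_x$. The remainder has no poles, so it lies in $\mC[Y]$ by normality.

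Finally, $s$ has a simple pole along $D_x$, where $t=x_i^\sharp/y_i$ vanishes, and symmetrically along $D_y$. Hence $st$ has no poles.
\end{proof}

We give the coordinates the following weights:
\[
\begin{array}{c|ccc}
\text{coordinates}&A,\,B,\,C,\,x,\,\widehat y&y_3,\ t&s\\\hline
\text{weight}&1&2&3
\end{array}
\]
Then $f$ has weight $3$, and the weights of $s,t$ agree with their definitions. The bidegrees of $s$ and $t$ in $(x,y)$ are $(-1,2)$ and $(2,-1)$. So $st$ is represented by a polynomial $h\in\Lambda[x,y]$ of weight $5$ which is bilinear in $x,y$.

\begin{cor}\label{cor:eq}
$\fU$ is a normal $14$-dimensional subvariety of $\mA^{18}=\Spec\Lambda[x,y,s,t]$. Its ideal is generated by the nine weighted homogeneous equations
\begin{equation}\label{eq:nine}
f=0,\qquad sx=y^\sharp,\qquad ty=x^\sharp,\qquad st=h .
\end{equation}
It contains $Y^\circ$ as an open subset, and $\dim(\fU\setminus W)\le12$.
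\end{cor}

\begin{proof}
By (\ref{eq:R}), $R=\mC[Y][s,t]$. By induction on the degree in $s,t$, the last seven equations reduce any polynomial to the form $g_0+\sum_{n\geq1}(\varphi_ns^n+\psi_nt^n)$ with $g_0\in\Lambda[x,y]$, $\varphi_n\in\Lambda[y]$ and $\psi_n\in\Lambda[x]$. If this vanishes in $R$, then $\varphi_n=\psi_n=0$ and $g_0\in(f_1,f_2)$ by (\ref{eq:R}). So (\ref{eq:nine}) generates the ideal.

The projection $\fU\to Y$ is an isomorphism over $Y^\circ$, where $s$ and $t$ are regular. On $\fU\cap\{x=0\}$ we have $y^\sharp=0$ and $st=0$, so this set has dimension at most $11+1$ by Lemma \ref{lem:M}\,(2). The same holds for $\fU\cap\{y=0\}$. Now apply Proposition \ref{prop:Y}\,(1).
\end{proof}

\begin{rem}\label{rem:same}
The first eight equations in (\ref{eq:nine}) are those of \cite[Subsec.~4.1]{Tak1}. The ninth equation there is $st=\frac13\beta(x,y)$, where a cubic form $N$ and a bilinear form $\beta$ are defined by $(x^\sharp)^\sharp=N(x)x$ and $\partial_{x'}N(x)=\beta(x',x^\sharp)$. In $R$ we have $st^2x=(ty)^\sharp=N(x)x$. Euler's formula then gives $3st^2=\beta(x,x^\sharp)=t\beta(x,y)$. Thus $h\equiv\frac13\beta$ modulo $(f_1,f_2)$, and the two ideals coincide.
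\end{rem}

\subsection{Factoriality and Gorenstein terminal singularities}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
By Corollary \ref{cor:eq} and Proposition \ref{prop:Y}\,(1),
\[
\Cl\fU=\Cl W=\Cl\big((\mA^2\setminus0)^2\times\mA^1\big)=0 .
\]
Hence the normal domain $R$ is a UFD.

The canonical sheaf of the complete intersection $Y$ has a global generator $\Omega$, which we view as a rational $14$-form. It has neither zeros nor poles on $\fU$, since $\fU\setminus Y^\circ$ contains no divisor. It has none on $\widetilde Y$, since $\mu$ contracts no divisor. So $K_{\fU}$ and $K_{\widetilde Y}$ are trivial, and discrepancies over either variety are orders of vanishing of $\Omega$.

Let $E$ be an exceptional prime divisor over $\fU$. Its center on $\fU$, and hence its center on $Y$, has dimension at most $12$. As $\mu$ is proper and contracts no divisor, $E$ has a center on $\widetilde Y$, and this center is not a divisor. Since $\widetilde Y$ is smooth, $\operatorname{ord}_E\Omega\ge1$. Thus $\fU$ is terminal. It is Cohen--Macaulay by (E), and so it is Gorenstein because $K_{\fU}$ is trivial.
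\end{proof}

\subsection{Charts and singular locus}

\begin{prop}\label{prop:sing}
We have $R[s^{-1}]=\Lambda[y,s^{\pm1}]$, $R[t^{-1}]=\Lambda[x,t^{\pm1}]$ and $\dim\Sing\fU\le10$.
\end{prop}

\begin{proof}
Where $s\neq0$, the equations give $x=y^\sharp/s$ and $t=h/s$. The other $14$ coordinates are algebraically independent because $\dim\fU=14$. The same argument applies where $t\ne0$.

Hence a singular point satisfies $s=t=0$, and also $x=0$ or $y=0$. Consider a point of $\fU$ with $s=t=0$ and $x=0$; the other case is symmetric. At this point $y^\sharp=0$. If $M_y\neq0$, then $M_y$ has rank $1$ and $y\neq0$. The differentials of $f$, $ty-x^\sharp$ and $y^\sharp-sx$ at the point are
\[
M_y\,dx,\qquad y\,dt,\qquad dy^\sharp .
\]
They involve disjoint sets of variables, and have ranks $1$, $1$ and $2$ by Lemma \ref{lem:M}\,(3). So the point is smooth. The points with $M_y=0$ form a set of dimension at most $10$ by Lemma \ref{lem:M}\,(2).
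\end{proof}

\section{\textbf{Prime $\mQ$-Fano threefolds of No.20544}}\label{sec:X}

Put $\fU_{\mP}^{13}:=\Proj R\subset\mP(1^{15},2^2,3)$. Let $L_1,\dots,L_{10}$ be general linear forms in the $15$ coordinates of weight $1$, and put
\[
R_X:=R/(L_1,\dots,L_{10}),\qquad X_{\mA}:=\Spec R_X,\qquad X:=\Proj R_X .
\]
Theorem \ref{thm:main}\,(2) is the combination of the three propositions of this section.

\subsection{Singularities}\label{subsec:qs}

\begin{prop}\label{prop:qs}
$R_X$ is a normal domain of dimension $4$, and $\dim(X_{\mA}\setminus W)\le2$. The $3$-fold $X$ is smooth except for two terminal points, of types $\frac13(1,1,2)$ and $\frac12(1,1,1)$.
\end{prop}

\begin{proof}
When all coordinates of weight $1$ vanish, (\ref{eq:nine}) becomes $y_3^2=ty_3=st=0$. So their common zero locus $\Gamma\subset\fU$ is the union of the $s$-axis and the $t$-axis. Apply Bertini's theorem on $\fU\setminus\Gamma$. By Corollary \ref{cor:eq}, we get $\dim(X_{\mA}\setminus W)\le2$. By Proposition \ref{prop:sing}, $X_{\mA}\setminus\Gamma$ meets $\Sing\fU$ in a finite set, which is empty because $\mC^*$ acts freely on it. Hence $X_{\mA}\setminus\Gamma$ is smooth of dimension $4$, and its quotient by the free $\mC^*$-action is smooth.

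The slice $\fU\cap\{s=1\}$ is $\mA^{13}$ with coordinates $A,B,C,y$, and it meets $\Gamma$ at the origin. On this slice $x=y^\sharp$ has no linear terms. So the linear parts of the $L_i$ are ten general forms in the twelve coordinates $A,B,C,\widehat y$. Therefore $X_{\mA}\cap\{s=1\}$ is smooth at the origin, with local coordinates of weights $1,1,2$. Dividing by the stabilizer $\mZ/3$ gives a $\frac13(1,1,2)$-point of $X$. Similarly, the slice $\fU\cap\{t=1\}$ has thirteen coordinates $A,B,C,x$ of weight $1$, and $y=x^\sharp$ has no linear terms. This gives a $\frac12(1,1,1)$-point.

Thus $X_{\mA}$ has dimension $4$ and is smooth away from the vertex. Since $R$ is Cohen--Macaulay, the $L_i$ form a regular sequence and $R_X$ is Cohen--Macaulay. It is normal by Serre's criterion, and it is a domain because the cone $X_{\mA}$ is connected.
\end{proof}

\subsection{The anti-canonical ring}

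The quartic
\[
F:=x_1f_2-x_2f_1=\det\begin{pmatrix}\widehat x&(y_1A+y_2B)\widehat x+x_3C\widehat y\end{pmatrix}
\]
involves only the coordinates of weight $1$. Where $x_i\neq0$ ($i=1,2$), we have $(f_1,f_2)=(f_i,F)$, and $f_i=0$ expresses $y_3$ in terms of the other coordinates. So forgetting $y_3$ identifies the smooth open subset $V:=W/\mC^*$ of $\fU_{\mP}^{13}$ with
\[
\{F=0,\ \widehat x\ne0,\ \widehat y\ne0\}\subset\mP^{14}.
\]
Then $X_0:=X\cap V$ is the section of $V$ by a general $\mP^4$, and $\dim(X\setminus X_0)\le1$ by Proposition \ref{prop:qs}.

\begin{prop}
$X$ is a $\mQ$-Fano $3$-fold of No.20544 and of anti-canonical codimension $4$.
\end{prop}

\begin{proof}
As $X_0$ is a smooth open subset of a quartic in $\mP^4$, adjunction gives $-K_{X_0}=\sO_{X_0}(1)$. Hence $-K_X=\sO_X(1)$, which is ample. By Proposition \ref{prop:qs},
\[
\bigoplus_mH^0(X,-mK_X)=\bigoplus_mH^0(X_0,\sO(m))=\Gamma(X_{\mA}\cap W,\sO)=R_X .
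\]
The equations (\ref{eq:nine}) have no linear terms, so $R_X$ is minimally generated by eight elements, of weights $1^5,2^2,3$. Thus the anti-canonical codimension is $4$ and $h^0(-K_X)=5$. Together with the basket found in Proposition \ref{prop:qs}, these are the data of No.20544. Explicitly, multiplying the Hilbert series of (\ref{eq:R}) by $(1-q)^{10}$ gives that of $R_X$:
\[
\frac{(1-q^3)^2}{(1-q)^5(1-q^2)}+\frac{q^3}{(1-q)^2(1-q^2)(1-q^3)}+\frac{q^2}{(1-q)^3(1-q^2)} .
\]
In particular $(-K_X)^3=\frac92+\frac16+\frac12=\frac{31}6$.
\end{proof}

\subsection{The divisor class group}

\begin{prop}
$\Cl X=\mZ K_X$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:Y}\,(1), $W$ is homotopy equivalent to $S^3\times S^3$. It is also the $\mC^*$-bundle of $\sO_V(-1)$. The Gysin sequence therefore gives
\[
H^1(V,\mZ)=0,\qquad H^2(V,\mZ)=\mZ\,c_1(\sO(1)).
\]
By (L) with $n=13$ and $c=10$, the same holds for $X_0$. Since $\Cl X=\Pic X_0$, it remains to check that $c_1$ is injective on $\Pic X_0$.

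Let $\overline X$ be a smooth projective compactification of $X_0$. The group $H^1(\overline X,\mZ)$ injects into $H^1(X_0,\mZ)=0$. So $H^1(\overline X,\sO)=0$, and $c_1$ is injective on $\Pic\overline X$. The kernel of $H^2(\overline X,\mZ)\to H^2(X_0,\mZ)$ is generated by the classes of the prime divisors in $\overline X\setminus X_0$. Hence a line bundle on $X_0$ with $c_1=0$ has an extension to $\overline X$ with $c_1=0$, and is trivial.
\end{proof}

\end{document}
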